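\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dto}{\overset{d}{\to}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assn}{Assumption}

\title{An extremal types theorem for spatial conditional extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The conditional approach to spatial extremes describes a random field, given a large value at one site, through two normalizing functions and a residual process. These are chosen empirically, since multivariate limit theory singles out no residual distribution. We show that the spatial theory does. Suppose that the approximation holds uniformly over sites, so that one threshold serves the whole domain. Under regularity conditions on the model, the only possible short-range residual distributions of a stationary, asymptotically independent field are then the normal, gamma and reflected gamma. Under isotropy, or with the usual linear normalization, only the normal remains, and the local extremes are of Brown--Resnick type. With linear normalization the scale exponent must tend to $1/2$ at the origin, and the location function determines the short-range residual variance. For rough fields with square-root scaling we characterize all admissible residual processes, constructing a stationary field for each. Under a moment condition, we also derive Pickands' formula without assuming Gaussianity, and obtain the limit law of the field given an extreme anywhere in a domain.
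\end{abstract}

\section{Introduction}
\subsection{Background}

Extreme events of environmental processes tend to become more localized as they become more severe. Max-stable and Pareto processes cannot reproduce this behaviour, known in the limit as asymptotic independence. A widely used alternative is the spatial conditional extremes model of Wadsworth and Tawn (2022), which builds on Heffernan and Tawn (2004) and Heffernan and Resnick (2007). For a stationary field $X$ with exponential upper tail and a high threshold $u$, it states that
\begin{equation}\label{eq:model}
 X(h)\mid X(0)>u\ \overset{d}{\approx}\ a_h(X(0))+b_h(X(0))\,Z(h),
\end{equation}
where the residual process $Z$ is independent of $X(0)$. Typically $a_h(x)=\alpha(h)x$ and $b_h(x)$ behaves like $x^{\beta(h)}$; see also Shooter et al.\ (2019) and Richards et al.\ (2022).

Classical extreme value models owe their authority to theorems that identify all possible limits. No such theorem supports the choice of $(a,b,Z)$ in~\eqref{eq:model}. Residuals are built from Gaussian processes for convenience, and the parameters of $a$, $b$ and $Z$ are estimated without constraints linking them. Wadsworth and Tawn (2022) leave two related questions open. Their limit theory is finite-dimensional, and their single-site models do not define an overall model for the field given an extreme somewhere in space. They regard the latter as the main drawback of the approach.

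Under asymptotic dependence the position is much clearer. Conditional limits of stationary sequences obey the time-change formula of Basrak and Segers (2009), which characterizes them (Dombry et al., 2018; Jan{\ss}en, 2019). For general normalizations, the compatibility of models with different conditioning variables has been studied for fixed random vectors (Das and Resnick, 2011; Liu and Tawn, 2014).

A separate literature magnifies space as the threshold grows. For Gaussian processes this leads to the formula of Pickands (1969) and to H\"usler--Reiss and Brown--Resnick limits (H\"usler and Reiss, 1989; Kabluchko et al., 2009). The same limits arise for some processes built from Gaussian ones (Das et al., 2015). The general theories of Berman (1982) and Albin (1990) take the existence of a local limit as a hypothesis. So does recent work on rescaled excursion sets (Cotsakis et al., 2024; Campbell et al., 2026) and on domain-scaled regular variation (Strokorb et al., 2026). Here both the existence and the form of the local limit are deduced from~\eqref{eq:model}.

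\subsection{Short-range theory: overview}

Our argument uses a feature that fixed random vectors lack. However high the level, there are sites close enough to exceed it together, and either of them may be taken as the conditioning site. The two descriptions of their increment must differ by an exponential tilt. If the level is now varied with the sites held fixed, the size of the tilt changes, whereas the residual distribution in~\eqref{eq:model} does not. A whole exponential family must therefore consist of a single type of distribution.

Section~\ref{sec:assn} gives the assumptions. Section~\ref{sec:types} contains the three-types theorem, the Brown--Resnick limit and the constraints on the normalization. Section~\ref{sec:exist} characterizes the admissible residual processes, and Section~\ref{sec:sup} treats conditioning on the supremum. The longer proofs are in Appendix~\ref{app}.

Several tools are borrowed. Lemma~\ref{lem:tilt} is a triangular-array form of the time-change formula. The special position of normal and gamma laws among exponential families is due to Ferguson (1962) and Balkema et al.\ (1999, 2001); we prove the versions needed. Our construction uses the normalized spectral functions of Dieker and Mikosch (2015). Weighting by the reciprocal exceedance volume is a classical device (Berman, 1982; Aldous, 1989), whose discrete form is the importance sampler of Wadsworth and Tawn (2022).

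\subsection{Definitions and notation}

A \emph{field} is a stationary process $\{X(s):s\in\R^p\}$ with continuous paths and $\P(X(0)>x)\sim ce^{-x}$ as $x\to\infty$, for some $c>0$. We write $\P_u$ and $\E_u$ for probability and expectation given $X(0)>u$, and set
\[
 \Delta(h)=X(h)-X(0),\qquad \chi_u(h)=\P_u(X(h)>u)=\chi_u(-h).
\]
The field is \emph{asymptotically independent} if $\chi_u(h)\to0$ for every $h\neq0$. Throughout, $E$ is a unit exponential variable independent of the other limit variables, $\Phi$ is the standard normal distribution function, and $|A|$ is the Lebesgue measure of a set $A$. For $\kappa\in(0,2]$, $B$ is fractional Brownian motion on $\R^p$, with $B(0)=0$ and $\Var\{B(t)-B(t')\}=\|t-t'\|^\kappa$. We put
\begin{equation}\label{eq:Y}
 D(t)=\sqrt2\,B(t)-\|t\|^\kappa,\qquad Y(t)=E+D(t).
\end{equation}
Thus $Y$ is the conditional limit of a Brown--Resnick process with variogram $2\|t\|^\kappa$.

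\section{Main assumptions and examples}\label{sec:assn}
\subsection{Main assumptions}

Let $a_h$ and $b_h>0$ be measurable functions, and define the residuals $R(h)=\{X(h)-a_h(X(0))\}/b_h(X(0))$.

\begin{assn}\label{A1}
For every $d\ge1$ and every bounded $\mathcal H\subset\R^p\setminus\{0\}$, as $u\to\infty$,
\[
 \sup_{h_1,\ldots,h_d\in\mathcal H}\ \sup_{\bm z\in\R^d}\big|\P_u\{R(h_i)\le z_i,\ i\le d\}-\P\{Z(h_i)\le z_i,\ i\le d\}\big|\to0 .
\]
\end{assn}

Wadsworth and Tawn (2022) assume convergence for each fixed set of sites. Assumption~\ref{A1} is stronger, and expresses what is needed when~\eqref{eq:model} is used as a process model: the threshold required for a given accuracy does not depend on where the $d$ sites lie. Convergence at fixed sites says nothing about the exceedance region around the conditioning site, because under asymptotic independence every other fixed site falls outside that region with probability tending to one.

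The other two assumptions concern the model alone. The first prevents the shape of the residual distribution from degenerating at the origin.

\begin{assn}\label{A2}
There are $\xi(h)\in\R$ and $\omega(h)>0$ such that, along some subsequence of any sequence of non-zero lags tending to $0$, $W(h)=\{Z(h)-\xi(h)\}/\omega(h)$ converges to a non-degenerate law on $\R$.
\end{assn}

Under the model, the increment $\Delta(h)$ at level $x$ is $\mu_h(x)+\sigma_h(x)W(h)$, where
\[
 \mu_h(x)=a_h(x)-x+\xi(h)b_h(x),\qquad \sigma_h(x)=\omega(h)b_h(x).
\]
We require that a bounded change of level has little effect on these functions.

\begin{assn}\label{A3}
As $(h,x)\to(0,\infty)$, uniformly in $|t|\le1$,
\[
 \frac{\sigma_h(x+t)}{\sigma_h(x)}\to1,\qquad \frac{\mu_h(x+t)-\mu_h(x)}{1+|\mu_h(x)|+\sigma_h(x)}\to0 .
\]
\end{assn}

Call the normalization \emph{canonical} if $a_h(x)=\alpha(h)x$ with $\alpha(h)\to1$ as $h\to0$, and $b_h$ is continuously differentiable with
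\[
 xb_h'(x)/b_h(x)-\beta(h)\to0,\qquad (h,x)\to(0,\infty),
\]
where $\beta(h)$ stays in a compact subset of $(-\infty,1)$. This covers the scale functions $x^{\beta(h)}$, $1+\{\alpha(h)x\}^\beta$ and $(1+\zeta x^\beta)^{-1}$ used in practice, when their growth is sublinear. A canonical normalization satisfies Assumption~\ref{A3}, because $b_h(x+t)/b_h(x)=1+O(1/x)$ and hence $\mu_h(x+t)-\mu_h(x)=O\{|1-\alpha(h)|+|\mu_h(x)|/x\}$.

\subsection{Examples}\label{sec:examples}

\subsubsection{Gaussian fields and location mixtures}

Let $G$ be a continuous standard stationary Gaussian process with correlation $\rho=\rho(h)\in(0,1)$ for $h\ne0$. Put $X=T(G)$, where $T=-\log(1-\Phi)$. Write $y=G(0)$, $\epsilon^2=1-\rho^2$ and $G(h)=\rho y+\epsilon N_h$, so that the standard normal variables $N_h$ are independent of $y$. Since $T'(y)=y+O(1/y)$ and $T''$ is bounded,
\begin{equation}\label{eq:gauss}
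 X(h)-\rho^2X(0)=\epsilon N_h\{\rho y+O(1/y)\}+O\{\epsilon^2(N_h^2+\log y)\},\qquad y\to\infty,
\end{equation}
uniformly over bounded lags. As $X(0)\sim y^2/2$, division by $\epsilon X(0)^{1/2}$ gives Assumptions~\ref{A1}--\ref{A3} with $a_h(x)=\rho^2x$, $b_h(x)=x^{1/2}$ and $Z(h)=\sqrt2\rho\epsilon N_h$.

The model of Huser and Wadsworth (2019) adds $\lambda Q$ to this field, with $Q$ an independent unit exponential variable. This adds $\epsilon^2\lambda Q$ to~\eqref{eq:gauss}. For $0<\lambda<1$, $Q$ is tight under $\P_u$, so the same conclusion holds.

\subsubsection{A field with gamma residuals}

Take $p=1$ and $k>0$. Let $f(t)=kt-e^t-\log\Gamma(k)$ and $\ell(y)=\log\log y$. Set
\[
 X(s)=\max\Big[0,\ \sup_i\{y_i+f(\ell(y_i)(s-s_i))\}\Big],
\]
where $(s_i,y_i)$ are Poisson points with intensity $\ell(y)e^{-y}\,\dd s\,\dd y$ on $\R\times[3,\infty)$. Only finitely many terms are positive on any bounded interval. Since $\int e^f=1$, the mean number exceeding a large $u$ at the origin is $e^{-u}$.

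Under $\P_u$, with probability tending to one, there is exactly one such term. It has $y_i=u+O_P(1)$, the variable $G=\exp\{-\ell(y_i)s_i\}$ is gamma with shape $k$, and the increment of this term at lag $h$ is $k\ell(y_i)h-G\{e^{\ell(y_i)h}-1\}$. On bounded sets this increment is $o_P(u)$, so the term dominates the others. Moreover $\ell(y_i)-\ell(X(0))=O_P(1/u)$. Hence Assumptions~\ref{A1}--\ref{A3} hold with
\[
 a_h(x)=x+k\ell(x)h,\qquad b_h(x)=\{e^{\ell(x)h}-1\}/h,\qquad Z(h)=-hG .
\]
The field is asymptotically independent, since $\Delta(h)\to-\infty$ in probability for $h\neq0$. Its residuals are gamma on one side of the origin and reflected gamma on the other.

\section{Short-range limits}\label{sec:types}
\subsection{The three types}

The examples exhaust the possibilities.

\begin{theorem}\label{thm:types}
Let an asymptotically independent field satisfy Assumptions~\ref{A1}--\ref{A3}, the first being needed only for $d=1$. Then every limit law of $W(h)$ as $h\to0$ is, up to location and scale, normal, gamma or reflected gamma. If every pair $(X(0),X(h))$ is exchangeable, in particular if $X$ is isotropic, then every limit law is normal.
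\end{theorem}

For instance, the inverted Brown--Resnick process has reverse Gumbel residuals at all lags (Papastathopoulos and Tawn, 2016). No normalization satisfying Assumption~\ref{A3} can make that convergence uniform. The proof of the theorem uses two lemmas.

\begin{lemma}\label{lem:transfer}
Under Assumptions~\ref{A1}--\ref{A3}, let $h_i^n\to0$ be non-zero lags with $(W(h_i^n))_{i\le d}\dto\bm W$, and let $u_n\to\infty$. Write $\mu_i^n=\mu_{h_i^n}(u_n)$, $\sigma_i^n=\sigma_{h_i^n}(u_n)$ and $M_i^n=1+|\mu_i^n|+\sigma_i^n$.
\begin{enumerate}[(i)]
\item Suppose that $(\mu_i^n,\sigma_i^n)\to(\mu_i,\sigma_i)\in\R^2$ for all $i$, and put $D_i=\mu_i+\sigma_iW_i$. Then for each fixed $t$, under $\P_{u_n+t}$, we have $(X(0)-u_n-t,(\Delta(h_i^n))_i)\dto(E,\bm D)$. In particular $\chi_{u_n}(h_i^n)\to\E\min(1,e^{D_i})>0$.
\item If $\Delta(h_i^n)\to0$ in $\P_{u_n}$-probability, then $(\mu_i^n,\sigma_i^n)\to(0,0)$.
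\item If $M_i^n\to\infty$ and $W_i$ has no atoms, then $\chi_{u_n}(h_i^n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde W_i^n=\{R(h_i^n)-\xi(h_i^n)\}/\omega(h_i^n)$. Assumption~\ref{A1} at the thresholds $u_n+t+y$, $y\geq0$, together with the exponential tail, shows that $(X(0)-u_n-t,\widetilde{\bm W}^n)\dto(E,\bm W)$ under $\P_{u_n+t}$. Assumption~\ref{A3} then gives
\[
 \Delta(h_i^n)=\mu_i^n+\sigma_i^n\widetilde W_i^n+o_P(M_i^n),
\]
which proves (i). If $M_i^n\to\infty$, every subsequential limit of $\Delta(h_i^n)/M_i^n$ has the form $\mu+\sigma W_i$ with $|\mu|+\sigma=1$. Such a variable is not identically zero. So in (ii) the sequence $M_i^n$ is bounded, and the claim follows from (i) and non-degeneracy. In (iii) the limit has no atom at zero, so $|\Delta(h_i^n)|\to\infty$ in probability. It remains to note that, for every $T>0$,
\[
 \chi_u(h)\le\P_u(|\Delta(h)|\le T)+2\P(X(0)>u+T)/\P(X(0)>u).\qedhere
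\]
\end{proof}

\begin{lemma}\label{lem:tilt}
In the setting of Lemma~\ref{lem:transfer}(i), put $h_0^n=0$ and $D_0=0$. For each $j$ and each continuous $f$ with compact support in $\R^{d+1}$,
\[
 \E\big[f\big((X(h_i^n)-X(h_j^n))_{i=0}^d\big)\mid X(h_j^n)>u_n\big]\to\E\big[e^{D_j}f\big((D_i-D_j)_{i=0}^d\big)\big].
\]
In particular $\E e^{D_j}\le1$.
\end{lemma}

\begin{proof}
Let $f$ vanish outside $[-T,T]^{d+1}$. When the integrand is non-zero and $X(h_j^n)>u_n$, we have $X(0)>u_n-T$. By Lemma~\ref{lem:transfer}(i) with $t=-T$, the left side therefore tends to $e^T\E[f((D_i-D_j)_i);\,E>T-D_j]$. Integrate out $E$, noting that $D_j\le T$ when the integrand is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Let $h_n\to0$ with $W(h_n)\dto W$. Passing to a subsequence, assume that $W(-h_n)\dto W'$. Put
\[
 N_n(x)=|\mu_{h_n}(x)|+\sigma_{h_n}(x)+|\mu_{-h_n}(x)|+\sigma_{-h_n}(x).
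\]
By continuity of paths, $\Delta(\pm h_n)\to0$ in $\P_{u_n}$-probability whenever $u_n\to\infty$ slowly enough. Then $N_n(u_n)\to0$ by Lemma~\ref{lem:transfer}(ii). By asymptotic independence there are $v_n\in u_n+\mathbb N$ with $\chi_{v_n}(h_n)\to0$, and then $N_n(v_n)\to\infty$ by Lemma~\ref{lem:transfer}(i).

For $\eta>0$, let $x_n(\eta)$ be the first point of $u_n+\mathbb N$ at which $N_n\ge\eta$. Assumption~\ref{A3} shows that $N_n(x_n(\eta))\to\eta$. Along a subsequence, which may depend on $\eta$, the four functions evaluated at $x_n(\eta)$ have limits $\mu,\sigma,\mu',\sigma'$ with $|\mu|+\sigma+|\mu'|+\sigma'=\eta$. Stationarity and Lemmas~\ref{lem:transfer} and~\ref{lem:tilt} give
\begin{equation}\label{eq:tilt}
 \E f(\mu'+\sigma'W')=\E\{e^{\mu+\sigma W}f(-\mu-\sigma W)\},
\end{equation}
first for continuous $f$ of compact support, and hence for all measurable $f\geq0$.

Let $K(\theta)=\log\E e^{\theta W}$. Taking $f=1$ gives $\mu=-K(\sigma)$. If one of $\sigma,\sigma'$ were zero, \eqref{eq:tilt} would force all four limits to vanish, so both are positive. Moreover, $\sigma$ determines $\mu$, then $(\mu',\sigma')$ through~\eqref{eq:tilt}, and so $\eta$. Thus~\eqref{eq:tilt} holds for uncountably many $\sigma>0$, always with the same $W$ and $W'$.

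For each such $\sigma$, the law of $W$ tilted by $e^{\sigma W-K(\sigma)}$ is an increasing affine image of the law of $-W'$. Its skewness does not depend on $\sigma$. Hence $K'''/(K'')^{3/2}$ takes a single value at uncountably many points of $(0,\theta_+)$, where $\theta_+=\sup\{\theta:K(\theta)<\infty\}$. By analyticity it is constant, so $(K'')^{-1/2}$ is affine:
\[
 K''(\theta)=(c_1+c_2\theta)^{-2},\qquad 0<\theta<\theta_+ .
\]
The tilted laws are therefore normal if $c_2=0$. Otherwise they are gamma or reflected gamma with shape $c_2^{-2}$, up to location and scale. Undoing the tilt preserves the type, which proves the first claim.

The argument also shows that $W$ and $-W'$ have the same skewness. Under exchangeability, $\Delta(h)$ and $\Delta(-h)$ have the same law under $\P_u$, so $W$ and $W'$ have the same skewness too. It must then be zero.
\end{proof}

We speak of the \emph{normal case} when all limit laws are normal. In that case we choose $\xi$ and $\omega$ so that $W(h)\dto N(0,1)$, for example by matching the median and interquartile range. This changes $\xi$ by $O(\omega)$ and $\omega$ by a factor bounded away from $0$ and $\infty$, so Assumption~\ref{A3} is unaffected.

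\begin{lemma}\label{lem:chi}
In the setting of Theorem~\ref{thm:types}, let $h_n\to0$ and $x_n\to\infty$. Then $(\mu_{h_n}(x_n),\sigma_{h_n}(x_n))$ is bounded if and only if $\liminf\chi_{x_n}(h_n)>0$. If it converges to $(\mu,\sigma)$ and $W(h_n)\dto W$, then $\E e^{\mu+\sigma W}=1$. In the normal case $\mu=-\sigma^2/2$, the same limits apply at lag $-h_n$, and $\chi_{x_n}(h_n)\to2\{1-\Phi(\sigma/2)\}$.
\end{lemma}

\begin{proof}
The limit laws have no atoms, so Lemma~\ref{lem:transfer}(i) and (iii) give the equivalence. As $\chi_u$ is even, boundedness at $h_n$ implies boundedness at $-h_n$, and~\eqref{eq:tilt} holds along subsequences. The remaining claims follow from~\eqref{eq:tilt} and Lemma~\ref{lem:transfer}(i).
\end{proof}

\subsection{Joint distributions}

Nothing has been assumed about the dependence structure of $Z$. Nevertheless, in the normal case the pairwise coefficients $\chi_u$ determine all short-range joint exceedance probabilities.

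\begin{theorem}\label{thm:BR}
Let an asymptotically independent field satisfy Assumptions~\ref{A1}--\ref{A3}, in the normal case. Let $h_0^n=0$, $h_1^n,\ldots,h_d^n\to0$ and $u_n\to\infty$. Suppose that each $\chi_{u_n}(h_i^n-h_j^n)$ has a positive limit, written as $2\{1-\Phi(\gamma_{ij}^{1/2}/2)\}$. Then under $\P_{u_n}$,
\[
 (X(h_i^n)-u_n)_{i=0}^d\dto(E+D_i)_{i=0}^d,
\]
where $\bm D$ is Gaussian, with $D_0=0$, $\E D_i=-\gamma_{i0}/2$ and $\Var(D_i-D_j)=\gamma_{ij}$.
\end{theorem}

This is the H\"usler--Reiss law, that is, a finite-dimensional conditional limit of a Brown--Resnick process.

\subsection{Canonical normalization}

For canonical normalizations no symmetry is required, and the parameters are constrained.

\begin{theorem}\label{thm:canon}
Let an asymptotically independent field satisfy Assumptions~\ref{A1} and~\ref{A2} with a canonical normalization. Then the normal case holds, $\alpha(h)<1$ for small $h\neq0$, and as $h\to0$,
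\begin{equation}\label{eq:constraints}
 \beta(h)\to\tfrac12,\qquad \frac{\xi(h)}{\omega(h)}\to0,\qquad \omega(h)\,b_h\Big(\frac1{1-\alpha(h)}\Big)\to\sqrt2 .
\end{equation}
If also $1-\alpha(h)\sim\|h\|^\kappa$, then $\kappa\le2$, and under $\P_u$ the finite-dimensional distributions of $X(u^{-1/\kappa}\,\cdot)-u$ converge to those of the process $Y$ in~\eqref{eq:Y}.
\end{theorem}

When $b_h(x)=x^{1/2}$, the last relation in~\eqref{eq:constraints} reads $\omega(h)^2\sim2\{1-\alpha(h)\}$. Only $d=1$ is used in proving normality and~\eqref{eq:constraints}. A model that violates them therefore misstates \emph{bivariate} conditional probabilities by a fixed amount at arbitrarily high thresholds, whichever asymptotically independent field generated the data.

\section{Admissible residual processes}\label{sec:exist}

We now ask which models are realized by a field. Call a model \emph{regular with index} $\kappa\in(0,2]$ if $a_h(x)=\alpha(h)x$, $b_h(x)=x^{1/2}$, and the following hold.
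\begin{enumerate}[(a)]
\item The function $\alpha:\R^p\to(0,1]$ is continuously differentiable off the origin, and bounded away from $1$ outside each neighbourhood of the origin. Also $\alpha(0)=1$ and, as $h\to0$,
\[
 1-\alpha(h)=\|h\|^\kappa+O(\|h\|^{2\kappa}),\qquad \|\nabla\alpha(h)\|=O(\|h\|^{\kappa-1}).
\]
\item The process $Z$ has continuous paths and satisfies Assumption~\ref{A2}, $Z(0)=0$, and $Z(h)$ has no atoms for $h\ne0$.
\end{enumerate}
Condition (a) holds for the powered exponential function, in suitable units of distance.

Write $\bar Z(h)=\|h\|^{-\kappa/2}Z(h)$. We call $Z$ \emph{locally fractional} if, whenever $r_n\downarrow0$ and $t_i^n\to t_i\ne0$ for $i\le d$,
\begin{equation}\label{eq:LF}
 \big(r_n^{-\kappa/2}Z(r_nt_i^n)\big)_{i}\dto\big(\sqrt2B(t_i)\big)_{i},
\end{equation}
and this vector is asymptotically independent of $(\bar Z(s_j^n))_j$ for any finite collection of bounded sequences with $\|s_j^n\|/r_n\to\infty$. Here asymptotic independence means that every joint subsequential limit is a product law. For $\kappa<2$ the process $\sqrt2B$ is locally fractional, since the correlation of $B(h)$ and $B(s)$ is $O(\epsilon^{\kappa/2}+\epsilon^{1-\kappa/2})$ as $\epsilon=\|h\|/\|s\|\to0$.

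\begin{theorem}\label{thm:exist}
Consider a regular model with index $\kappa<2$. There exists a field satisfying Assumption~\ref{A1} if and only if $Z$ is locally fractional.
\end{theorem}

The rigidity is thus confined to the origin. At positive distances, a regular model may have any margins and any dependence structure for $Z$.

We apply this to the families of Wadsworth and Tawn (2022). Take $\alpha(h)=\exp\{-(\|h\|/\lambda)^\kappa\}$, with $b_h(x)=x^\beta$ (their Model~2) or $b_h(x)=1+\{\alpha(h)x\}^\beta$ (their Model~3), where $0\le\beta<1$. Their residual process starts from a Gaussian process with correlation $\exp\{-(\|h\|/\phi)^\nu\}$, pinned to zero at the origin by conditioning or by subtraction. Its margins are then transformed to delta-Laplace laws, that is, to location and scale versions of the density proportional to $\exp(-|z|^{\delta(h)})$. Let these margins have mean $\xi(h)$ and standard deviation $\omega(h)>0$. Assume that $\xi$, $\omega$ and $\delta>0$ are continuous off the origin, and that $\delta(h)\to\delta_0\in(0,\infty)$ as $h\to0$.

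\begin{cor}\label{cor:WT}
For $\kappa\neq2$, such a model satisfies Assumption~\ref{A1} for some field if and only if
\[
 \beta=\tfrac12,\qquad \delta_0=2,\qquad \nu=\kappa<2,\qquad \omega(h)^2\sim2(\|h\|/\lambda)^\kappa,\qquad \xi(h)=o(\omega(h)),\qquad h\to0.
\]
\end{cor}

\section{Conditioning on an extreme anywhere in the domain}\label{sec:sup}

Let $\mathcal S\subset\R^p$ be compact and convex with non-empty interior, and let $A_u=\{s\in\mathcal S:X(s)>u\}$. On the event $\sup_{\mathcal S}X>u$, choose $\tau$ uniformly from $A_u$. With $Y$ as in~\eqref{eq:Y}, put
\[
 L=|\{t\in\R^p:Y(t)>0\}|,\qquad H=\E(1/L).
\]
Let $Y^*$ have the law of $Y$ weighted by $1/(HL)$. We equip $C(\R^p)$ with locally uniform convergence.

\begin{theorem}\label{thm:sup}
Let a field satisfy Assumption~\ref{A1} for a regular model with index $\kappa\in(0,2]$. Suppose that for some $r>2p/\kappa$ and $C<\infty$, and all large $u$,
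\begin{equation}\label{eq:moment}
 \E_u|X(h)-\alpha(h)X(0)|^r\le C(u\|h\|^\kappa)^{r/2},\qquad \|h\|\le\operatorname{diam}\mathcal S .
\end{equation}
Then $0<H<\infty$ and the following hold as $u\to\infty$.
\begin{enumerate}[(i)]
\item $\P(\sup_{\mathcal S}X>u)\sim H\,|\mathcal S|\,u^{p/\kappa}\,\P(X(0)>u)$.
\item Given $\sup_{\mathcal S}X>u$, the diameter of $A_u$ is $O_P(u^{-1/\kappa})$, and
\[
 \big(\tau,\ X(\tau+u^{-1/\kappa}\,\cdot)-u\big)\dto(U,Y^*)\quad\text{in }\mathcal S\times C(\R^p),
\]
where $U$ is uniform on $\mathcal S$ and independent of $Y^*$.
\item If $\kappa<2$ then, jointly with (ii), the finite-dimensional distributions of $\{X(\tau+h)-\alpha(h)X(\tau)\}/X(\tau)^{1/2}$ converge to those of $Z$, with $Z$ independent of $(U,Y^*)$.
\end{enumerate}
\end{theorem}

This provides the overall model. An extreme event consists of one uniformly placed Brown--Resnick peak and, for $\kappa<2$, an independent draw from the single-site model around it. The weight $1/L$, which is the continuum version of the importance weight of Wadsworth and Tawn (2022), then affects only the peak. By~\eqref{eq:gauss}, the Gaussian fields of Section~\ref{sec:examples} satisfy~\eqref{eq:moment} for every $r$ when $\rho^2$ satisfies (a). Hence $H$ is the usual Pickands constant, and (i) shows that it governs the whole class.

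\section{Discussion}

The results explain two features of the Australian temperature analysis of Wadsworth and Tawn (2022). Their pairwise fits led them to a shape parameter with $\delta_0=2$. Their separately parameterized exponents were estimated as $\kappa=1.82$ and $\nu=1.89$. Corollary~\ref{cor:WT} requires $\delta_0=2$ and $\nu=\kappa$.

On the other hand, their estimate $\beta=1.00$ is not compatible with the limit theory. It makes the short-range conditional variance grow quadratically in the level $x$, whereas Theorem~\ref{thm:canon} calls for $2\{1-\alpha(h)\}x$. These comparisons are informal, since the data lie on a coarse grid and the threshold is moderate. They suggest imposing~\eqref{eq:constraints} at the origin whenever a model is used to extrapolate the spatial extent of events.

Two cases remain open. Theorem~\ref{thm:exist} excludes $\kappa=2$, where the increments of $B$ are not ergodic and different scales need not decouple; Theorems~\ref{thm:types}--\ref{thm:canon} and~\ref{thm:sup}(i)--(ii) still apply there. We have also not classified the joint limits that can accompany gamma residuals.

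\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:BR}}

We may pass to subsequences freely. So assume that the sites are distinct and that, for each $j\in\{0,\ldots,d\}$, the vector $(W(h_i^n-h_j^n))_{i\ne j}$ converges to some $\bm W^{(j)}$ with standard normal margins. Put $\bm W=\bm W^{(0)}$. These limits do not involve any level.

Call a sequence of levels $x_n\to\infty$ \emph{admissible} if $(\mu_h(x_n),\sigma_h(x_n))$ converges at each of the lags $h=h_i^n-h_j^n$, $i\neq j$. By Lemma~\ref{lem:chi} the limits are $(-\sigma_{ij}^2/2,\sigma_{ij})$ with $\sigma_{ij}=\sigma_{ji}$. Write $\sigma_i=\sigma_{i0}$, $D_0=0$ and $D_i=\sigma_iW_i-\sigma_i^2/2$. Lemmas~\ref{lem:transfer} and~\ref{lem:tilt} show that, under the law tilted by $e^{D_j}$,
\begin{equation}\label{eq:mtilt}
 (D_i-D_j)_{i\ne j}\overset d=\big(\sigma_{ij}W_i^{(j)}-\sigma_{ij}^2/2\big)_{i\ne j}.
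\end{equation}
The sequence $u_n$ is admissible, with $\sigma_{ij}^2=\gamma_{ij}$. If its vector $\bm D$ is Gaussian, tilting preserves covariances, and~\eqref{eq:mtilt} gives $\Var(D_i-D_j)=\gamma_{ij}$. It thus suffices to discard the sites $i\geq1$ with $\gamma_{i0}=0$ and, if any remain, to prove that $\bm W$ is Gaussian.

\emph{Step 1: varying the level.} Let $\bm v_n(x)=(\mu_{h_i^n}(x),\sigma_{h_i^n}(x))_{i\geq1}$. By Lemma~\ref{lem:transfer}(ii), it tends to zero along levels that tend to infinity slowly enough, whereas $\bm v_n(u_n)$ has a non-zero limit. For each large integer $l$, descend from $u_n$ in unit steps until $\bm v_n$ is first at distance at least $1/l$ from $\bm v_n(u_n)$. The resulting levels $x_n^l$ tend to infinity, and by Assumption~\ref{A3} the distance tends to $1/l$.

At these levels, $\chi_x(h_i^n-h_j^n)\ge\P_x\{X(h_i^n)>x,X(h_j^n)>x\}$ is bounded away from zero by Lemma~\ref{lem:transfer}(i). By Lemma~\ref{lem:chi} and a diagonal argument, we may take all the sequences $x_n^l$ to be admissible. Their limits $(\sigma_i^l)_{i\geq1}$ differ from $(\gamma_{i0}^{1/2})_{i\geq1}$ and converge to it as $l\to\infty$, so we may assume that all $\sigma_i^l>0$. Call $j$ \emph{moving} if the bounded set $\Theta_j=\{\sigma_j^l\}_l$ is infinite. At least one index is moving.

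\emph{Step 2: second moments under tilting.} Fix a moving $j$. The cumulant generating function $K$ of $\bm W$ is finite everywhere by H\"older's inequality, and hence analytic. Let $\P^\theta$ be the law tilted by $\exp(\theta W_j-\theta^2/2)$. By the Cauchy--Schwarz inequality,
\[
 \P^\theta(|W_i|>z)\le\sqrt2\exp(\theta^2/2-z^2/4),
\]
so cumulants of order $m$ under $\P^\theta$ are $O\{(1+|\theta|)^m\}$.

Put $V_j=-W_0^{(j)}$ and $V_i=W_i^{(j)}$ for $i\ne0,j$. Omitting the superscript $l$, let $t_i=\sigma_j/\sigma_i$ and $p_i=\sigma_{ij}/\sigma_i$. For $\theta=\sigma_j\in\Theta_j$, equation~\eqref{eq:mtilt} says that under $\P^\theta$, up to additive constants,
\begin{equation}\label{eq:V}
 \big(W_j,(W_i-t_iW_j)_{i\ne j}\big)\overset d=\big(V_j,(p_iV_i)_{i\ne j}\big).
\end{equation}

We use the following observation. Suppose that $f$ is analytic on $\R$ and polynomially bounded, and that $(f(\theta),f'(\theta))$ is a multiple of a fixed vector $(c,c')$ for every $\theta\in\Theta_j$. Then $f$ is constant. Indeed, if $c=0$ then $f$ vanishes on $\Theta_j$, and so everywhere. Otherwise $cf'=c'f$ everywhere, and a polynomially bounded exponential function is constant.

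Fix $i\ne j$. Let $k_{m,m'}(\theta)$ be the joint cumulant under $\P^\theta$ of $m$ copies of $W_i$ and $m'$ copies of $W_j$. Then $k_{m,m'}'=k_{m,m'+1}$, and $k_{0,m'}=0$ for $m'\ge3$. Let $c_{m,m'}$ be the corresponding cumulants of $(V_i,V_j)$.

By~\eqref{eq:V} and multilinearity, $k_{1,m'}=p_ic_{1,m'}$ on $\Theta_j$ for $m'\ge2$. The observation shows that $k_{1,2}$ is constant. So $k_{1,0}$ is a polynomial, and being $O(1+|\theta|)$ it is linear. Thus $k_{1,1}$ is constant, equal to the correlation $\varrho_i$ of $W_i$ and $W_j$, and $k_{1,m'}=0$ for $m'\geq2$.

It follows in turn that $k_{2,m'}=p_i^2c_{2,m'}$ on $\Theta_j$ for $m'\ge1$, so $k_{2,1}$ is constant. The variance $k_{2,0}$ is then affine and non-negative on $\R$, and so is identically $1$.

\emph{Step 3: tilts are translations.} Let $\varrho_i'$ be the correlation of $V_i$ and $V_j$. Comparing second moments in~\eqref{eq:V} gives
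\[
 \varrho_i-t_i=p_i\varrho_i',\qquad 1-\varrho_i^2=p_i^2(1-\varrho_i'^2).
\]
Consequently, under $\P^\theta$ and up to additive constants,
\[
 \big(W_j,(W_i-\varrho_iW_j)_{i\ne j}\big)\overset d=\big(V_j,(p_i(V_i-\varrho_i'V_j))_{i\ne j}\big).
\]
If $|\varrho_i|<1$, then $p_i$ and $t_i$ do not depend on $l$; in particular $i$ is moving. If $|\varrho_i|=1$, then $W_i=\pm W_j$ and the $i$th coordinate above vanishes. Hence the centred law of $\bm W$ under $\P^\theta$ is the same for all $\theta\in\Theta_j$.

By analyticity, its cumulants of order at least two are constant in $\theta\in\R$. Differentiating at $\theta=0$, every cumulant of $\bm W$ of order at least three that involves $W_j$ vanishes. This holds for each moving index, and every other coordinate equals $\pm W_j$. Therefore $K$ is quadratic. \qed

\subsection{Proof of Theorem~\ref{thm:canon}}

Take $h_n\to0$ with $W(h_n)\dto W$ and $\beta(h_n)\to\beta<1$. Use the notation of the proof of Theorem~\ref{thm:types}, with $x_n=x_n(\eta)$ and limits $\mu$ and $\sigma>0$. Put $A_n=\{1-\alpha(h_n)\}x_n$ and $C_n=\xi(h_n)/\omega(h_n)$. Locally uniformly in $v>0$,
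\begin{equation}\label{eq:rv}
 \sigma_{h_n}(vx_n)\to v^\beta\sigma,\qquad\text{while}\qquad \mu_{h_n}(vx_n)=-A_nv+C_n\sigma_{h_n}(vx_n).
\end{equation}

Suppose that $|A_n|\to\infty$ along a subsequence. Since $C_n\sigma_{h_n}(x_n)=A_n+O(1)$, we have $\mu_{h_n}(vx_n)=A_n\{v^\beta-v+o(1)\}$. The function $v^\beta-v$ changes sign at $1$, so by continuity there are $v_n\to1$ with $\mu_{h_n}(v_nx_n)\to\mu+1$. Lemma~\ref{lem:chi} would give both $\E e^{\mu+\sigma W}=1$ and $\E e^{\mu+1+\sigma W}=1$, which is impossible.

So we may assume that $A_n\to A$ and $C_n\to C$, both finite. Lemma~\ref{lem:chi} at the levels $vx_n$ gives
\begin{equation}\label{eq:K}
 K(v^\beta\sigma)+Cv^\beta\sigma=Av,\qquad v>0 .
\end{equation}
If $\beta=0$, then $A=0$ and $K(\sigma)=-C\sigma$. Neither $\beta(h_n)$ nor $C_n$ depends on $\eta$, so this would hold for uncountably many $\sigma$, contradicting strict convexity of $K$.

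Thus $\beta\ne0$, and~\eqref{eq:K} shows that $K''(\theta)$ is a constant multiple of $\theta^{1/\beta-2}$ on $(0,\infty)$. By Theorem~\ref{thm:types}, $K''(0+)=\Var W\in(0,\infty)$. Hence $\beta=1/2$, $K''$ is constant, and $W$ is normal. This establishes the normal case.

Repeat the argument with the standardization for which $K(\theta)=\theta^2/2$. Then~\eqref{eq:K} gives $C=0$ and $A=\sigma^2/2>0$. Taking $v=1/A_n$ in~\eqref{eq:rv} gives $\sigma_{h_n}(1/\{1-\alpha(h_n)\})\to\sqrt2$. Every sequence of lags tending to zero has a subsequence with these properties, which proves~\eqref{eq:constraints} and that $\alpha(h)<1$ for small $h$.

Finally, suppose that $1-\alpha(h)\sim\|h\|^\kappa$. For $h=u^{-1/\kappa}t$ with $t\neq0$, \eqref{eq:constraints} gives $\sigma_h(u)^2\to2\|t\|^\kappa$ and $\mu_h(u)\to-\|t\|^\kappa$. By Lemma~\ref{lem:chi}, Theorem~\ref{thm:BR} applies with $\gamma_{ij}=2\|t_i-t_j\|^\kappa$. The triangle inequality for $\gamma^{1/2}$ at the points $0,t,2t$ forces $\kappa\le2$. \qed

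\subsection{Proof of Theorem~\ref{thm:exist}}

Convergence~\eqref{eq:LF} and continuity of $Z$ imply that the laws of $\bar Z(h)$ are tight over bounded sets of lags, and that
\begin{equation}\label{eq:shift}
 Z(s_n+e_n)-Z(s_n)=o_P(\|s_n\|^{\kappa/2})\quad\text{if $s_n$ is bounded and }\|e_n\|/\|s_n\|\to0 .
\end{equation}

\paragraph{Necessity.} Under $\P_u$ we have $X(h)/X(0)\to\alpha(h)<1$, so $X$ is asymptotically independent. Theorem~\ref{thm:canon} gives $\sigma_h(x)^2\sim2x\|h\|^\kappa$ and $\mu_h(x)=-\{1-\alpha(h)\}x+o(\sigma_h(x))$ as $h\to0$. Apply Theorem~\ref{thm:BR} at the sites $r_nt_i^n$ and the level $r_n^{-\kappa}$. It yields~\eqref{eq:LF} with $R$ in place of $Z$, and Assumption~\ref{A1} transfers this to $Z$.

For the independence, \eqref{eq:shift} allows us to take $t_i^n=t_i$. Choose $u_n\to\infty$ with $u_nr_n^\kappa\to0$, and set
\[
 B_n(t)=\Delta(r_nt)/(2u_nr_n^\kappa)^{1/2},\qquad \bm V_n=\big(\|s_j^n\|^{-\kappa/2}R(s_j^n)\big)_j .
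\]
Under $\P_{u_n}$ we have $\sqrt2B_n(t)=r_n^{-\kappa/2}R(r_nt)+o_P(1)$. By Assumption~\ref{A1}, it suffices to show that every subsequential limit $(B,\bm V)$ of $(B_n,\bm V_n)$ has independent components, where $t$ ranges over the countable group generated by the $t_i$.

Fix such a $t$, and let $(B_n^t,\bm V_n^t)$ be the same quantities computed from $X(r_nt+\cdot)$. Since $\chi_{u_n}(r_nt)\to1$, the laws conditional on $X(0)>u_n$ and on $X(r_nt)>u_n$ differ by $o(1)$ in total variation. By stationarity, $(B_n^t,\bm V_n^t)\dto(B,\bm V)$ under $\P_{u_n}$.

Clearly $B_n^t=B_n(t+\cdot)-B_n(t)$. We claim that $\bm V_n^t-\bm V_n\to0$ in probability. Let $s=s_j^n$ and $\ell=(u_n\|s\|^\kappa)^{1/2}$. Then $\Delta(r_nt)=o_P(\ell)$, and
\[
 X(s+r_nt)-X(s)=\{\alpha(s+r_nt)-\alpha(s)\}X(0)+X(0)^{1/2}\{R(s+r_nt)-R(s)\}.
\]
The first term is $O_P(u_nr_n\|s\|^{\kappa-1})=O_P\{\ell\,(u_nr_n^\kappa)^{1/2}(r_n/\|s\|)^{1-\kappa/2}\}=o_P(\ell)$. The second is $o_P(\ell)$ by~\eqref{eq:shift} and Assumption~\ref{A1}. This proves the claim, and so
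\[
 (B(t+\cdot)-B(t),\bm V)\overset d=(B,\bm V).
\]
For bounded measurable $f$ and $g$, it follows that
\[
 \E\big[f\big((B(t_i))_i\big)g(\bm V)\big]=\E\Big[g(\bm V)\frac1N\sum_{m=1}^Nf\big((B(mt_1+t_i)-B(mt_1))_i\big)\Big].
\]
The Gaussian vectors in the sum form a stationary sequence with covariances $O(m^{\kappa-2})\to0$, which is therefore ergodic. Letting $N\to\infty$ proves independence.

\paragraph{Sufficiency.} We take a maximum of storms, each with a Brown--Resnick core that is blended slowly into the prescribed model.

\emph{Construction.} Let $B$ and $Z$ be independent, let $D$ be as in~\eqref{eq:Y}, and put $I=\int e^{D(t)}\dd t$. This is almost surely finite, because $B(t)=o(\|t\|^\kappa)$ at infinity. For $y\ge2$ let $q=y^{-1/\kappa}$. Let $w_y(s)$ equal $0$ on the \emph{core} $\{\|s\|^\kappa\le y^{-2/3}\}$, equal $1$ for $\|s\|^\kappa\ge y^{-1/2}$, and be affine in $\log\|s\|$ in between. With $w=w_y(s)$, define
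\begin{align*}
 G_y(s)&=y-\log I-y\big[(1-w)\|s\|^\kappa+w\{1-\alpha(s)\}\big]+\{2(1-w)\}^{1/2}B(s/q)+(wy)^{1/2}Z(s),\\
 F_y(s)&=\psi(s/y)\Big(\min\big[G_y(s),\ y+y^{1/6}-y\{1-\alpha(s)\}/2\big]\Big)_+ .
\end{align*}
Here $\psi:\R^p\to[0,1]$ is continuous, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. We call the second term in the minimum the \emph{cap}.

Let $(s_i,y_i)$ be Poisson points with intensity $y^{p/\kappa}e^{-y}\,\dd s\,\dd y$ on $\R^p\times[2,\infty)$, marked by independent copies of $(B,Z)$. Set $X(s)=\sup_iF^{(i)}_{y_i}(s-s_i)$. The mean number of storms whose support meets a bounded set is finite, so $X$ is stationary with continuous paths.

\emph{The storm responsible for an exceedance.} Outside the core, $1-\alpha(s)\ge cy^{-2/3}$ for some $c>0$. Because of the cap, $F_y(s)>u$ there requires $y\ge u+c'u^{1/3}$ when $u$ is large. The mean number of storms exceeding $u$ at the origin in this way is $o(e^{-u})$.

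In the core, write $s=qt$ and $y=u+v$, so that $G_y(s)=u+v+D(t)-\log I$. The intensity of storms exceeding $u$ at the origin from within their core is $e^{-u}$ times a restriction of the measure
\[
 \mathrm Q(\dd v,\dd t,\dd B,\dd Z)=e^{-v}\,\bm 1\{v+D(t)>\log I\}\,\dd v\,\dd t\,\P(\dd B)\,\P(\dd Z).
\]
Its total mass is $\E\int e^{D(t)}I^{-1}\dd t=1$. The restriction requires that $y\geq 2$, that $qt$ lies in the core, and that the cap exceeds $u$. For each fixed $(v,t)$, these conditions hold for all large $u$.

Consequently $\P(X(0)>u)\sim e^{-u}$. Moreover, up to $o(1)$ in total variation, under $\P_u$ the field is the maximum of $F_y(qt+\cdot)$, drawn from $\mathrm Q$, and an independent process that is stochastically smaller than $X$.

Let $D^t=D(t+\cdot)-D(t)$, and regard $I$ as a functional of the path. Tilting $\P$ by $e^{D(t)}$ only shifts the Gaussian mean, and gives $D^t$ the law of $D$. Since $1/I(D)=e^{D^t(-t)}/I(D^t)$, for measurable $f\ge0$ we obtain
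\[
 \int\E\Big\{\frac{e^{D(t)}}{I(D)}f(D^t)\Big\}\dd t=\int\E\Big\{\frac{e^{D(-t)}}{I(D)}f(D)\Big\}\dd t=\E f(D).
\]
So under $\mathrm Q$ the process $B^*=(D^t+\|\cdot\|^\kappa)/\sqrt2$ is a fractional Brownian motion. Also $Z$ keeps its law and is independent of $(v,t,B)$.

\emph{Expansion of the residual.} Let $u\to\infty$ along a sequence, and let $h\ne0$ be a bounded sequence of lags. Put $z=u^{1/\kappa}h$ and $\ell=\|z\|^{\kappa/2}$. Along a subsequence, $\ell$ converges in $[0,\infty]$ and $w_u(h)\to w_*$. We claim that, under $\mathrm Q$,
\begin{equation}\label{eq:expand}
 F_y(qt+h)-\alpha(h)F_y(qt)=\{2(1-w_*)\}^{1/2}B^*(z)+(w_*u)^{1/2}Z(h)+o_P(\ell).
\end{equation}
Note that $F_y(qt)=y+O_P(1)$ and $h/q=z\{1+O_P(1/u)\}$. Self-similarity and continuity of $B^*$ then give $B^*(h/q)=B^*(z)+o_P(\ell)$.

If $\ell$ is bounded then $w_*=0$. With probability tending to one, both points are in the core and the cap is inactive. Then $F_y(qt+h)-F_y(qt)=\sqrt2B^*(h/q)-y\|h\|^\kappa$, while
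\[
 \{1-\alpha(h)\}F_y(qt)-y\|h\|^\kappa=O_P(\|h\|^\kappa+u\|h\|^{2\kappa})=o_P(\ell).
\]
This gives~\eqref{eq:expand}.

If $\ell\to\infty$, put $s=qt+h$, so that $\|s-h\|/\|h\|\to0$ and $w_y(s)\to w_*$. We have
\begin{align*}
 y\{1-w_y(s)\}\big|\|s\|^\kappa-\{1-\alpha(s)\}\big|&=O(1), & y\{\alpha(s)-\alpha(h)\}&=O_P(\|z\|^{\kappa-1}),\\
 B(s/q)-B^*(h/q)&=O_P(1+\|z\|^{\kappa-1}), & y^{1/2}\{Z(s)-Z(h)\}&=o_P(\ell).
\end{align*}
The first line follows from (a). The third estimate follows from the definition of $B^*$, and the fourth from~\eqref{eq:shift} applied conditionally on $(v,t)$. Since $\kappa<2$, all four errors are $o_P(\ell)$. Thus~\eqref{eq:expand} holds with $G_y(s)$ in place of $F_y(s)$. In particular $G_y(s)=y\alpha(s)+O_P(\ell)$, while $y\{1-\alpha(s)\}$ is of order $\ell^2$. So $F_y(s)=G_y(s)$ with probability tending to one, and~\eqref{eq:expand} follows.

As $\alpha$ is bounded away from zero on bounded sets, this storm is of order $u$ at $h$ and dominates the others. Hence, outside an event of vanishing probability,
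\begin{equation}\label{eq:mix}
 \|h\|^{-\kappa/2}R(h)=(1-w_*)^{1/2}\,\sqrt2\,\|z\|^{-\kappa/2}B^*(z)+w_*^{1/2}\bar Z(h)+o_P(1).
\end{equation}

\emph{Uniformity.} Take any $u_n\to\infty$ and bounded non-zero lags $h_1^n,\ldots,h_d^n$. Pass to a subsequence along which the lags, their directions, the ratios of their lengths, and the quantities $\ell$ and $w_u$ all converge, possibly to infinity. Group together lags whose lengths are of the same order. Then $w_*$ is constant within each group, and equals $1$ for lags not tending to zero.

Both $Z$ and $\sqrt2B$ are locally fractional, and $B^*$ is self-similar and independent of $Z$. By induction from the shortest scale, the groups are asymptotically independent, both in~\eqref{eq:mix} and in $(\bar Z(h_i^n))_i$. Within a group tending to zero, the two processes in~\eqref{eq:mix} converge to independent copies of one centred Gaussian vector. Their weighted sum has that same law, since the squared weights add to one.

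So $(\|h_i^n\|^{-\kappa/2}R(h_i^n))_i$ and $(\bar Z(h_i^n))_i$ have a common limit. Its margins are continuous, so both distribution functions converge uniformly. As the sequences were arbitrary, Assumption~\ref{A1} holds. \qed

\subsection{Proof of Corollary~\ref{cor:WT}}

Rescale space so that $\lambda=1$. The normalization is canonical and Assumption~\ref{A2} holds. Since $\beta<1$, a field satisfying Assumption~\ref{A1} has $X(h)/X(0)\to\alpha(h)<1$ under $\P_u$, and so is asymptotically independent. Theorem~\ref{thm:canon} gives all the conditions except $\nu=\kappa$. The limit law of $(W(h),W(-h))$ has correlation $1-2^{\nu-1}$ by construction, and $1-2^{\kappa-1}$ by Theorem~\ref{thm:canon}. Hence $\nu=\kappa$.

Conversely, write $Z(h)=\xi(h)+\omega(h)T_{\delta(h)}(N_h)$, where $N_h$ is the standardized pinned Gaussian process and $T_\delta$ is the marginal transformation. As $\delta\to2$, $T_\delta$ tends locally uniformly to the identity and has uniformly polynomial growth. The Gaussian modulus of continuity gives $N_h=O(|\log\|h\||^{1/2})$ almost surely, so $Z$ is continuous at the origin.

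At comparable small lags, the correlations of $N$ converge to those of $B$. Between bounded lags whose length ratio tends to zero they vanish, because $\nu=\kappa<2$. So $Z$ is locally fractional, and Theorem~\ref{thm:exist} applies to Model~2.

For Model~3, apply the theorem to $\alpha^{1/2}Z$. Replacing $\{\alpha(h)x\}^{1/2}$ by $1+\{\alpha(h)x\}^{1/2}$ multiplies the residuals by $1+o(1)$, uniformly over bounded lags. This preserves Assumption~\ref{A1}, since the laws of $\bar Z(h)$ over such lags are tight and have uniformly bounded densities. \qed

\subsection{Proof of Theorem~\ref{thm:sup}}

Let $q=u^{-1/\kappa}$, $\pi_u=\P(X(0)>u)$, $N_u=|\mathcal S|q^{-p}\pi_u$ and $Y_u(t)=X(qt)-u$. Constants may change from line to line. The field is asymptotically independent as before, so Theorem~\ref{thm:canon} gives finite-dimensional convergence of $Y_u$ to $Y$ under $\P_u$. Also $0<L<\infty$ almost surely, so $H>0$.

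\emph{Step 1: oscillations.} Let $Y_u^M=\max(Y_u,-M)$. Its values at two points can differ only if $X>u-M$ at one of them. By stationarity and~\eqref{eq:moment} at the threshold $u-M$,
\[
 \E|Y_u^M(t)-Y_u^M(t')|^r\le C_M\pi_u\|t-t'\|^{\kappa r/2}
\]
for $t,t'$ in any cube of fixed size. Since $\kappa r/2>p$, Kolmogorov's criterion in its moment form (Revuz and Yor, 1999, Theorem~I.2.1) gives $\eta>0$ such that, on such a cube,
\begin{equation}\label{eq:osc}
 \E\sup_{\|t-t'\|\le\delta}|Y_u^M(t)-Y_u^M(t')|^r\le C_M\pi_u\delta^\eta,\qquad 0<\delta\le1 .
\end{equation}
Dividing by $\pi_u$ shows that each $Y_u^M$ is tight in $C(\R^p)$ under $\P_u$. As $Y$ is locally bounded, letting $M\to\infty$ gives $Y_u\dto Y$ in $C(\R^p)$.

Let $\mathcal B(\delta,\theta)$ be the event that $\max(X-u,-2)$ varies by at least $\theta$ between two points of $\mathcal S$ within distance $\delta q$. Covering $q^{-1}\mathcal S$ by $O(q^{-p})$ overlapping cubes, \eqref{eq:osc} gives
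\begin{equation}\label{eq:bad}
 \P\{\mathcal B(\delta,\theta)\}\le C\theta^{-r}\delta^\eta N_u .
\end{equation}

\emph{Step 2: distant exceedances.} For $\|qt\|\le\operatorname{diam}\mathcal S$ we have $\{1-\alpha(qt)\}u\ge c\|t\|^\kappa$. The moments of $X(0)-u$ under $\P_u$ are bounded. So~\eqref{eq:moment} and Markov's inequality give $\P_u(Y_u(t)>-1)\le C\|t\|^{-\kappa r/2}$ for large $\|t\|$. Hence, for large $T$,
\begin{equation}\label{eq:far}
 \E_u\big|\{t:\|t\|>T,\ \|qt\|\le\operatorname{diam}\mathcal S,\ Y_u(t)>-1\}\big|\le CT^{p-\kappa r/2}.
\end{equation}
The set $\{Y=0\}$ is almost surely null. By~\eqref{eq:far} and continuous mapping, for each interior point $s$ of $\mathcal S$, the volume $|\{t:s+qt\in\mathcal S,\ Y_u(t)>0\}|$ converges to $L$ under $\P_u$, jointly with $Y_u$.

\emph{Step 3: weighting.} Let $L_u=q^{-p}|A_u|$, so that $\{\sup_{\mathcal S}X>u\}=\{L_u>0\}$. For bounded measurable $F$ and $\epsilon>0$, the definition of $\tau$ gives
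\begin{equation}\label{eq:weight}
 N_u^{-1}\E\{F(\tau,X(\tau+\cdot));L_u>\epsilon\}=\frac1{|\mathcal S|}\int_{\mathcal S}\E\Big\{\frac{F(s,X(s+\cdot))\bm 1(L_u>\epsilon)}{L_u}\ \Big|\ X(s)>u\Big\}\dd s .
\end{equation}
From now on, take $\epsilon$ not to be an atom of $L$. By stationarity, Step 2 and bounded convergence, for bounded continuous $F$,
\begin{equation}\label{eq:limit}
 N_u^{-1}\E\{F(\tau,X(\tau+q\,\cdot)-u);L_u>\epsilon\}\to\E\{F(U,Y)/L;L>\epsilon\}.
\end{equation}
Put $g(u)=N_u^{-1}\P(\sup_{\mathcal S}X>u)$. Taking $F=1$ and $\epsilon\downarrow0$ gives $\liminf g\ge H$.

By convexity, a ball of radius $\delta q$ centred in $\mathcal S$ meets $\mathcal S$ in volume at least $c_{\mathcal S}(\delta q)^p$ for large $u$. If $\sup_{\mathcal S}X>u+\theta$ and $\mathcal B(\delta,\theta)$ fails, then $L_u\ge c_{\mathcal S}\delta^p$. Since $N_{u+\theta}/N_u\to e^{-\theta}$, equations~\eqref{eq:bad} and~\eqref{eq:limit} give, for $\epsilon<c_{\mathcal S}\delta^p$,
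\[
 e^{-\theta}\limsup g\le\E(1/L;L>\epsilon)+C\theta^{-r}\delta^\eta .
\]
The right side is finite, so $H<\infty$. Letting $\delta\downarrow0$ and then $\theta\downarrow0$ proves (i). It follows that
\begin{equation}\label{eq:small}
 N_u^{-1}\P(0<L_u\le\epsilon)\to\E(1/L;L\le\epsilon),
\end{equation}
which tends to zero with $\epsilon$. Together with~\eqref{eq:limit}, this proves the weak convergence in (ii).

\emph{Step 4: diameter.} Suppose that $\operatorname{diam}A_u>2(T+1)q$ and that $\mathcal B(\delta,1)$ fails. Then the points of $\mathcal S$ farther than $Tq$ from $\tau$ at which $X>u-1$ have volume at least $c_{\mathcal S}(\delta q)^p$. By~\eqref{eq:weight}, \eqref{eq:far} and Markov's inequality, the probability that this happens with $L_u>\epsilon$ is at most $C\epsilon^{-1}\delta^{-p}T^{p-\kappa r/2}N_u$. Choose $\epsilon$ and $\delta$ small using~\eqref{eq:small} and~\eqref{eq:bad}, and then $T$ large. This completes (ii).

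\emph{Step 5: residuals.} If $\kappa<2$, then $Z$ is locally fractional by Theorem~\ref{thm:exist}. Apply Assumption~\ref{A1} jointly at the lags $qt_i$ and at fixed lags $h_j$, using the thresholds $u+y$ as in Lemma~\ref{lem:transfer}. With the tightness from Step 1, this shows that $(Y_u,(R(h_j))_j)\dto(Y,(Z(h_j))_j)$ under $\P_u$, with $Y$ and $Z$ independent. The residuals may therefore be included as further arguments of $F$ in~\eqref{eq:limit}. The weight $1/L$ depends only on $Y$, so (iii) follows. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Albin, J. M. P. (1990). On extremal theory for stationary processes. \emph{Ann. Probab.}, 18, 92--128.

Aldous, D. (1989). \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer.

Balkema, A. A., Kl\"uppelberg, C. and Resnick, S. I. (1999). Limit laws for exponential families. \emph{Bernoulli}, 5, 951--968.

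Balkema, A. A., Kl\"uppelberg, C. and Resnick, S. I. (2001). Stability for multivariate exponential families. \emph{J. Math. Sci.}, 106, 2777--2791.

Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.}, 119, 1055--1080.

Berman, S. M. (1982). Sojourns and extremes of stationary processes. \emph{Ann. Probab.}, 10, 1--46.

Campbell, R., Di Bernardino, E. and Opitz, T. (2026). Analysis of spatial extreme events via excursion set geometry. arXiv:2611.39846.

Cotsakis, R., Di Bernardino, E. and Opitz, T. (2024). On the spatial extent of extreme threshold exceedances. arXiv:2411.02399.

Das, B., Engelke, S. and Hashorva, E. (2015). Extremal behavior of squared Bessel processes attracted by the Brown--Resnick process. \emph{Stochastic Process. Appl.}, 125, 780--796.

Das, B. and Resnick, S. I. (2011). Conditioning on an extreme component: model consistency with regular variation on cones. \emph{Bernoulli}, 17, 226--252.

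Dieker, A. B. and Mikosch, T. (2015). Exact simulation of Brown--Resnick random fields at a finite number of locations. \emph{Extremes}, 18, 301--314.

Dombry, C., Hashorva, E. and Soulier, P. (2018). Tail measure and spectral tail process of regularly varying time series. \emph{Ann. Appl. Probab.}, 28, 3884--3921.

Ferguson, T. S. (1962). Location and scale parameters in exponential families of distributions. \emph{Ann. Math. Statist.}, 33, 986--1001.

Heffernan, J. E. and Resnick, S. I. (2007). Limit laws for random vectors with an extreme component. \emph{Ann. Appl. Probab.}, 17, 537--571.

Heffernan, J. E. and Tawn, J. A. (2004). A conditional approach for multivariate extreme values. \emph{J. R. Statist. Soc. B}, 66, 497--546.

Huser, R. and Wadsworth, J. L. (2019). Modeling spatial processes with unknown extremal dependence class. \emph{J. Amer. Statist. Assoc.}, 114, 434--444.

H\"usler, J. and Reiss, R.-D. (1989). Maxima of normal random vectors: between independence and complete dependence. \emph{Statist. Probab. Lett.}, 7, 283--286.

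Jan{\ss}en, A. (2019). Spectral tail processes and max-stable approximations of multivariate regularly varying time series. \emph{Stochastic Process. Appl.}, 129, 1993--2009.

Kabluchko, Z., Schlather, M. and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab.}, 37, 2042--2065.

Liu, Y. and Tawn, J. A. (2014). Self-consistent estimation of conditional multivariate extreme value distributions. \emph{J. Multivariate Anal.}, 127, 19--35.

Papastathopoulos, I. and Tawn, J. A. (2016). Conditioned limit laws for inverted max-stable processes. \emph{J. Multivariate Anal.}, 150, 214--228.

Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.}, 145, 51--73.

Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer.

Richards, J., Tawn, J. A. and Brown, S. (2022). Modelling extremes of spatial aggregates of precipitation using conditional methods. \emph{Ann. Appl. Stat.}, 16, 2693--2713.

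Shooter, R., Ross, E., Tawn, J. A. and Jonathan, P. (2019). On spatial conditional extremes for ocean storm severity. \emph{Environmetrics}, 30, e2562.

Strokorb, K. et al.\ (2026). Work on domain-scaled regular variation, as described in Campbell et al.\ (2026, Remark 1).

Wadsworth, J. L. and Tawn, J. A. (2022). Higher-dimensional spatial extremes via single-site conditioning. \emph{Spatial Statistics}, 51, 100677. arXiv:1912.06560.

\endgroup
\end{document}
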